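\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Hopf actions on quantizations via Galois theory]{Hopf actions on deformation quantizations via elementary Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Walton proved that a finite dimensional Hopf action on a deformation quantization of a commutative domain factors through a group algebra, provided that the fraction field of the domain has trivial Poisson center. We give a short, self-contained proof by a dimension count modeled on Artin's treatment of Galois theory.
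\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero. An algebra is said to have \emph{No Finite Quantum Symmetry} when finite dimensional Hopf algebras can act on it only through group algebras. This is known for Weyl algebras \cite{CEW} and for many other algebraic quantizations \cite{EW3}, while commutative domains have the analogous property for semisimple Hopf algebras \cite{EW1}. Etingof and Walton \cite[Theorem~3.3]{EW2} established it for every quantum formal deformation $A$ of a commutative domain $A_0$ whose fraction field $F$ has trivial Poisson center.

The purpose of this note is to give a simpler proof of the last result, in its full generality. The only earlier proof known to us is the original one, which has two stages. It first treats the action on $A_0$, by showing that a certain coideal subalgebra is defined over $k$. It then builds a second Hopf algebra from the radical filtration and applies the first stage again.

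We consider instead the algebra $W\subset\End_k(F)$ of \emph{leading terms} in $\hbar$ of all operators coming from the Hopf algebra. Let $K\subset F$ be the field of leading terms of invariants. Artin's argument gives $[F:K]\le\dim_k W$. The Poisson hypothesis places $W$ inside the $k$-span of the $[F:K]$ embeddings of $F$ over $K$ into an algebraic closure. So $W$ is this entire span, which forces $F/K$ to be Galois and $W$ to be the group algebra of its Galois group. The theorem then follows from Maschke's theorem. Table~1 compares the two proofs.

\medskip
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.19\textwidth}|p{0.42\textwidth}|p{0.27\textwidth}|}
\hline
Step & In \cite{EW2} & Here\\
\hline\hline
Localizing the action & quoted from \cite[Theorem~2.2]{SV} & proved in Lemma~\ref{loc}\\
\hline
Finding invariants & quoted from \cite[Corollary~2.3]{BCF} & proved in Lemma~\ref{artin}\\
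\hline
Finding the group & Galois map, coideal subalgebra, Pl\"ucker coordinates, and \cite[Lemma~3.3]{CEW} & counting field embeddings\\
\hline
Passing from $A_0$ to $A$ & inner-faithful quotient, Rees Hopf algebra of the radical filtration, and a second use of the steps above & a group algebra has no nonzero nilpotent ideal\\
\hline
\end{tabular}

\smallskip
\textsc{Table 1}. The ingredients of the two proofs
\end{center}
\medskip

Several ideas are taken from \cite{EW2}: the localization, the field $K$, the use of the derivations $\{c,-\}$ with $c\in K$ to detect the Poisson center, and the rescaling of operators that vanish modulo $\hbar$. Lemma~\ref{loc} follows \cite[Lemma~2.6]{EW2} and the method of \cite{SV}. Lemma~\ref{artin} is a variant of the bound in \cite{BCF}, proved by the argument of \cite{Ar}. Embeddings into a normal closure were used to study Hopf actions on fields in \cite{Et}. Our contribution is the count that identifies $W$, and the resulting shortcut. The proofs below rely only on textbook algebra.

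\section{Preliminaries}

Here we fix terminology, show how to replace $A_0$ by its fraction field, and record two facts about fields.

\subsection{Deformations and Hopf actions}
Let $A_0$ be a commutative domain over $k$ with fraction field $F$. A \emph{quantum formal deformation} of $A_0$ is a $k[[\hbar]]$-algebra $A$, isomorphic to $A_0[[\hbar]]$ as a module, with $A/\hbar A=A_0$ as algebras. We write $\bar a$ for the image of $a\in A$ in $A_0$. The formula
$$\{\bar a,\bar b\}=\overline{\hbar^{-1}(ab-ba)}$$
defines a Poisson bracket on $A_0$, which has a unique extension to $F$. The Poisson center of $F$ is \emph{trivial} if $\{F,f\}=0$ only for $f\in k$.

A \emph{formal deformation} of a finite dimensional Hopf algebra $H_0$ is a Hopf algebra $H$ over $k[[\hbar]]$, free of finite rank, with $H/\hbar H=H_0$. We denote the counit by $\varepsilon$ and the antipode by $S$, and write $\Delta(h)=h_1\otimes h_2$ with the sum understood. An \emph{action} is a left module algebra structure. As in \cite{EW2}, actions on $A$ are $k[[\hbar]]$-linear, so an action of $H_0$ on $A$ amounts to an action of $H=H_0[[\hbar]]$.

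\subsection{Localization}

\begin{lemma}\label{loc}
If $H$ acts on $A$, then the inclusion $A_0\subset F$ lifts to an embedding of $A$ in a quantum formal deformation $Q$ of $F$, and the action extends to $Q$.
\end{lemma}

\begin{proof}
Let $R=A/\hbar^NA$ with $N\ge1$. Since $A_0$ is a domain, $R\setminus\hbar R$ is a multiplicative set of regular elements. For $s$ in this set and $a\in R$ we have $\operatorname{ad}(s)^N(a)=0$, and expanding gives $s^Na\in Rs$ and $as^N\in sR$. So the Ore localization $Q_N\supset R$ at this set exists. By exactness of localization, $Q_N$ is flat, hence free, over $k[\hbar]/(\hbar^N)$, and $Q_{N+1}/\hbar^NQ_{N+1}=Q_N$. As $Q_1=F$, the algebra $Q=\varprojlim Q_N$ is a quantum formal deformation of $F$ containing $A$.

The action on $R$ gives an algebra map to a convolution algebra,
$$\rho:R\to \Hom_{k[[\hbar]]}(H,Q_N)=Q_N\otimes_{k[[\hbar]]}H^*,\qquad \rho(a)(h)=h\cdot a .$$
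We claim that $\rho(s)$ is invertible for $s\notin\hbar R$. As $\hbar$ is nilpotent, we may take $N=1$. The target is then a finite dimensional $F$-algebra, so it suffices to show that $\rho(s)u=0$ implies $u=0$. Clearing denominators, we may assume that $u$ takes values in $A_0$. Put $v(h)=S(h_1)\cdot u(h_2)$. Since $(h_1\cdot s)\,u(h_2)=0$ for all $h$,
$$0=S(h_1)\cdot\big((h_2\cdot s)\,u(h_3)\big)=\big(S(h_2)h_3\cdot s\big)\big(S(h_1)\cdot u(h_4)\big)=s\,v(h).$$
Hence $v=0$, and $u(h)=h_1\cdot v(h_2)=0$, as claimed.

Thus $\rho$ extends to an algebra map on $Q_N$. The coaction axioms $(\rho\otimes\id)\rho=(\id\otimes\Delta)\rho$ and $(\id\otimes\varepsilon)\rho=\id$, and compatibility for different $N$, persist because an algebra map out of $Q_N$ is determined by its restriction to $R$. So $H$ acts compatibly on all $Q_N$, and hence on $Q$.
\end{proof}

\subsection{Field extensions}
We use the following standard facts about fields of characteristic zero; see \cite[Chapters~VI and~VIII]{La}.

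\begin{enumerate}
\item[(F1)] If $L/K$ is algebraic and $M$ is an $L$-vector space, then each derivation $K\to M$ extends uniquely to a derivation $L\to M$.
\item[(F2)] (Dedekind) Distinct homomorphisms from a group to the multiplicative group of a field $\Omega$ are linearly independent over $\Omega$. In particular, if $L/K$ is finite and $\Omega\supset K$ is algebraically closed, then the $[L:K]$ embeddings $L\to\Omega$ over $K$ form an $\Omega$-basis of $\Hom_K(L,\Omega)$.
\end{enumerate}

\section{The main results}

We first describe the algebra of leading terms, deferring the proof to Section~\ref{pf}, and then deduce the theorems of Etingof and Walton.

Suppose that $H$ acts on $A$ and that $A_0=F$ is a field. By completeness, every element of $A\setminus\hbar A$ is invertible, so $D=A[\hbar^{-1}]$ is a division algebra.

\medskip
\noindent\emph{Notation} ($V$, $V^+$, $W$). Let $V\subset\End_{k((\hbar))}(D)$ be the $k((\hbar))$-span of the operators by which $H$ acts. It is a finite dimensional $k((\hbar))$-algebra. Put
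$$V^+=\{T\in V: T(A)\subset A\}.$$
Each $T\in V^+$ induces an operator $\overline T$ on $A/\hbar A=F$. These operators form a $k$-subalgebra $W\subset\End_k(F)$, which contains the image of $H_0$.

\begin{theorem}\label{lead}
If $A_0=F$ is a field with trivial Poisson center, then $W=kG$ for a finite group $G$ of $k$-automorphisms of $F$.
\end{theorem}

Part (2) of the next statement is the main theorem of \cite{EW2} (Theorem~3.3 there), and part (1) is \cite[Theorem~3.2]{EW2}.

\begin{theorem}\label{main}
Let $A$ be a quantum formal deformation of a commutative domain $A_0$ whose fraction field has trivial Poisson center, and let $H_0$ be a finite dimensional Hopf algebra.
\begin{enumerate}
\item If a formal deformation $H$ of $H_0$ acts on $A$, then the annihilator $I\subset H_0$ of $A_0$ is a Hopf ideal, and $H_0/I$ is a group algebra.
\item If $H_0$ itself acts on $A$, then moreover $I\cdot A=0$. Thus the action on $A$ factors through a group algebra.
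\end{enumerate}
\end{theorem}

\begin{proof}
First suppose that $A_0=F$ is a field.

(1) By Theorem~\ref{lead}, the action on $F$ is an algebra map $\pi:H_0\to W=kG$ with kernel $I$. Assign to $\sigma\otimes\tau$, for $\sigma,\tau\in G$, the function $(x,y)\mapsto\sigma(x)\tau(y)$ on $F^\times\times F^\times$. By (F2), the linear extension of this assignment is injective on $kG\otimes kG$. Both $\Delta\pi(h)$ and $(\pi\otimes\pi)\Delta(h)$ give the function $h\cdot(xy)$, so they are equal. Also $\varepsilon\pi(h)=h\cdot1=\varepsilon(h)$. Hence $\pi$ is a Hopf algebra map. Its image is a Hopf subalgebra of $kG$, that is, the group algebra of a subgroup $G'$.

(2) We have $I\cdot A\subset\hbar A$, and $I^r=I^{r+1}$ for some $r$ because $\dim H_0<\infty$. Therefore $I^r\cdot A\subset\bigcap_m\hbar^mA=0$. So the operators from $I$ span over $k((\hbar))$ a nilpotent ideal $J$ of $V$. The image of $J\cap V^+$ in $W=kG$ is then a nilpotent ideal, and it vanishes by Maschke's theorem. But any nonzero $T\in J$, multiplied by a suitable power of $\hbar$, lies in $V^+$ and has nonzero image in $W$. Thus $J=0$.

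For general $A_0$, apply the above to the algebra $Q\supset A$ of Lemma~\ref{loc}. The elements of $G'$ remain linearly independent on $A_0$, since Dedekind's lemma also holds for the monoid $A_0\setminus\{0\}$. So $A_0$ and $F$ have the same annihilator in $H_0$, and both assertions follow.
\end{proof}

The filtered version follows as in \cite[Corollary~3.4]{EW2}.

\begin{corollary}\label{filt}
Let $\widetilde A$ be a $\mathbb Z_+$-filtered algebra such that $\operatorname{gr}\widetilde A$ is a commutative domain whose fraction field has trivial Poisson center. Then every filtration-preserving finite dimensional Hopf action on $\widetilde A$ factors through a group algebra.
\end{corollary}

\begin{proof}
The action passes to the $\hbar$-adic completion of $\bigoplus_n\hbar^n\widetilde A_{\le n}$, which is a quantum formal deformation of $\operatorname{gr}\widetilde A$. The Hopf ideal $I$ of Theorem~\ref{main} kills each $\hbar^n\widetilde A_{\le n}$, so it kills $\widetilde A$.
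\end{proof}

\begin{example}
The action of the Sweedler algebra in \cite[Example~3.6]{EW2} shows where the hypothesis is needed. There $F=k(x,y,z)$, the grouplike generator acts by the automorphism $g$ changing the sign of $z$, and the skew-primitive generator acts by $\frac{xy}{2z}(1-g)$. The coefficient $xy/2z$ is Poisson central but does not lie in $k$. Lemma~\ref{dedekind} below excludes exactly this kind of coefficient.
\end{example}

\section{Proof of Theorem \ref{lead}}\label{pf}

Let $A^H=\{e\in A: h\cdot e=\varepsilon(h)e\text{ for all }h\in H\}$. For $e\in A^H$, $a\in A$ and $T\in V$, the module algebra axiom gives
\begin{equation}\label{bimod}
T(ea)=e\,T(a),\qquad T(ae)=T(a)\,e .
\end{equation}

\medskip
\noindent\emph{Notation} ($K$, $\partial_c$). Let $K$ be the image of $A^H$ in $F$. For $c\in K$, let $\partial_c=\{c,-\}$, a derivation of $F$.
\medskip

If $e\in A^H\setminus\hbar A$, then $e^{-1}\in A^H$, as one sees by taking $a=e^{-1}$ in \eqref{bimod}. If $e,e'\in A^H$, then $\hbar^{-1}[e,e']\in A^H$. So $K$ is a subfield of $F$ containing $k$, and $\partial_c(K)\subset K$ for $c\in K$. By \eqref{bimod}, each $T\in V^+$ commutes with $a\mapsto ea$ and with $a\mapsto\hbar^{-1}[e,a]$. Reducing modulo $\hbar$, we find that
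\begin{equation}\label{flat}
\text{every $w\in W$ is $K$-linear and commutes with $\partial_c$ for all $c\in K$.}
\end{equation}

Put $n=\dim_{k((\hbar))}V$. We will show that $[F:K]\le n\le\dim_kW\le[F:K]$.

\begin{lemma}\label{artin}
We have $[F:K]\le n$.
\end{lemma}

\begin{proof}
Given $x_0,\dots,x_n\in A$, consider the left $D$-vector space
$$U=\Big\{(u_0,\dots,u_n)\in D^{n+1}:\ \textstyle\sum_j u_j\,(h\cdot x_j)=0\ \text{ for all }h\in H\Big\}.$$
It is cut out by $n$ equations, one for each element of a basis of $V$, so $U\neq0$. It is stable under the coordinatewise action of $H$, because for $g,h\in H$,
$$\textstyle\sum_j(g\cdot u_j)(h\cdot x_j)=g_1\cdot\Big(\sum_ju_j\,\big(S(g_2)h\cdot x_j\big)\Big).$$
Choose a nonzero $u\in U$ with as few nonzero coordinates as possible, and scale it so that one coordinate is $1$. For $g\in H$, the vector $g\cdot u-\varepsilon(g)u\in U$ has fewer nonzero coordinates, so it is zero. Thus all $u_j$ are invariant. After multiplying $u$ by a power of $\hbar$, they all lie in $A^H$ and do not all lie in $\hbar A$. The equation for $h=1$ now reduces to a nontrivial relation $\sum_j\bar u_j\bar x_j=0$ over $K$. So any $n+1$ elements of $F$ are linearly dependent over $K$.
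\end{proof}

Let $\Omega$ be an algebraic closure of $F$, and let $G$ be the set of embeddings $F\to\Omega$ over $K$. By (F2), its $k$-span $kG\subset\Hom_K(F,\Omega)$ has dimension $[F:K]$.

\begin{lemma}\label{dedekind}
We have $W\subset kG$.
\end{lemma}

\begin{proof}
Extend each $\partial_c$, $c\in K$, to $\Omega$ using (F1). For $\sigma\in G$, the maps $\partial_c\sigma$ and $\sigma\partial_c$ are derivations $F\to\Omega$, where $F$ acts on $\Omega$ through $\sigma$. They agree on $K$ since $\partial_c(K)\subset K$, so they are equal by (F1).

Let $w\in W$. By \eqref{flat} and (F2), we can write $w=\sum_{\sigma\in G}t_\sigma\sigma$ with $t_\sigma\in\Omega$, and
$$0=\partial_cw-w\partial_c=\sum_{\sigma\in G}\partial_c(t_\sigma)\,\sigma .$$
Hence each coefficient $t=t_\sigma$ is killed by all $\partial_c$. Let $t^d+f_1t^{d-1}+\dots+f_d=0$ be its minimal equation over $F$. Applying $\partial_c$ gives an equation of lower degree, so $\{c,f_i\}=0$ for all $i$ and all $c\in K$. The derivation $\{-,f_i\}$ therefore vanishes on $K$, and so on $F$ by (F1). Since the Poisson center is trivial, $f_i\in k$. As $k$ is algebraically closed, $t\in k$.
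\end{proof}

\begin{lemma}\label{lift}
We have $n\le\dim_kW$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dedekind}, $W$ is finite dimensional. Let $T_1,\dots,T_r\in V^+$ lift a basis of it. Any $T\in V^+$ can be written as $\sum_i\lambda_iT_i+\hbar T'$ with $\lambda_i\in k$ and $T'\in V^+$. Iterating, we obtain $\mu_i\in k[[\hbar]]$ such that $T-\sum_i\mu_iT_i$ maps $A$ into $\bigcap_m\hbar^mA=0$. Since $V^+$ spans $V$, so do the $T_i$.
\end{proof}

The three lemmas give
$$[F:K]\le n\le\dim_kW\le\dim_kkG=[F:K],$$
so $W=kG$. In particular each $\sigma\in G$ belongs to $W$, and hence maps $F$ into itself. As $[F:K]<\infty$, it is an automorphism of $F$. Thus $G$ is the group $\operatorname{Gal}(F/K)$, and $W$ is its group algebra. This proves Theorem~\ref{lead}. \qed

\begin{remark}
The argument also covers the brackets of depth $m$ in \cite[Remark~4.3]{EW2}. If $[A,A]\subset\hbar^mA$, then $Q/\hbar^mQ$ is a localization of a commutative ring, so $[Q,Q]\subset\hbar^mQ$. One may therefore replace $\hbar^{-1}[\ ,\ ]$ by $\hbar^{-m}[\ ,\ ]$ throughout, with no other change.
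\end{remark}

\end{document}
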